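\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\h}{\mathsf{h}}
\newcommand{\B}{\mathcal{B}(\mathsf{h})}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rh}{\rho^{1/2}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill(q.e.d.)\par\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
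\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{\bf UNBOUNDED GENERATORS OF DETAILED BALANCE QUANTUM MARKOV SEMIGROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T$ be a quantum Markov semigroup on $\B$ with a faithful normal invariant state $\rho$. For bounded generators, Fagnola and Umanit\`a described the dual semigroup and the detailed balance condition through the operators $H,L_k$ of a Gorini--Kossakowski--Sudarshan--Lindblad (GKSL) representation. We treat arbitrary weak*-continuous semigroups, with no hypothesis on the domain of the generator. If the dual is a quantum Markov semigroup, the operators $L_k$ always exist, and detailed balance imposes on them the same relations as in the bounded case. A full GKSL representation exists if and only if one pure state has a finite decay rate, and this can fail even for self-dual semigroups. The relations characterise detailed balance for every minimal Markov semigroup of a GKSL equation, but not for all semigroups. For minimal semigroups we also characterise the symmetric (KMS) detailed balance condition. Under either condition, a semigroup preserving the compact operators is automatically minimal.
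\end{abstract}

\noindent{\small Keywords: quantum detailed balance, unbounded generator, minimal semigroup, instantaneous state.}

\section{Introduction}

Detailed balance expresses the reversibility of an open system in equilibrium. The evolution of the system is a quantum Markov semigroup (QMS), that is, a weak*-continuous semigroup $\T$ of normal, unital, completely positive maps on $\B$, where $\h$ is a separable Hilbert space. A faithful normal invariant state $\rho$ determines the dual semigroup $\tT$ by
\begin{equation}\label{dual}
\tr(\rho\,\tT_t(a)b)=\tr(\rho\, a\T_t(b)).
\end{equation}
The detailed balance condition (Alicki \cite{Al}; Kossakowski, Frigerio, Gorini and Verri \cite{KFGV}) asks that the generators satisfy $\Ll-\tL=2i[K,\cdot]$ with $K$ self-adjoint.

A bounded generator has the GKSL form
\[
\Ll(x)=G^*x+\sum_kL_k^*xL_k+xG,\qquad G=-iH-\frac12\sum_kL_k^*L_k .
\]
For such generators Fagnola and Umanit\`a (Ref.~\cite{FU07}, Theorems 24, 26 and 30) proved three results. The dual is a QMS exactly when the representation can be chosen \emph{privileged}, with $H\rho=\rho H$ and $\rho L_k=\lambda_kL_k\rho$. The dual is then represented by $-H$ and $\lambda_k^{-1/2}L_k^*$. Detailed balance holds exactly when
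\begin{equation}\label{relations}
H=K+c,\qquad \lambda_k^{-1/2}L_k^*=\sum_ju_{kj}L_j
\end{equation}
for a real constant $c$ and a unitary matrix $(u_{kj})$. They also treated the symmetric, or KMS, duality \cite{FU07,FU10}.

Less is known for unbounded generators. Wirth \cite{W} and Vernooij and Wirth \cite{VW23,VW26} represent the Dirichlet form of any GNS- or KMS-symmetric QMS through a derivation with values in an abstract bimodule; the explicit description on $\B$ in Ref.~\cite{VW26} concerns bounded forms. GKSL representations were obtained by Davies \cite{Da79} in the presence of an invariant pure state. Holevo \cite{Ho95,Ho98} obtained them, and determined their covariant structure, assuming that the matrix elements of $\T_t$ are differentiable on a dense domain. Symmetry with respect to the trace is studied in Refs.~\cite{AH,Das}, and KMS-symmetric semigroups with unbounded jump operators are constructed in Ref.~\cite{BRS}. In general a QMS need not be \emph{standard}, that is, the minimal solution of a GKSL equation \cite{SHW}.

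In this paper we remove uniform continuity from the results of Ref.~\cite{FU07}. Differentiability is proved rather than assumed. Suppose that the dual of $\T$ is a QMS.
\begin{itemize}
\item Jump operators with $\rho L_k=\lambda_kL_k\rho$ always exist on the span of the eigenvectors of $\rho$, and those of the dual are $\lambda_k^{-1/2}L_k^*$ (Theorems \ref{th-rates} and \ref{th-dual}).
\item A privileged representation exists if and only if a single pure state has a finite decay rate (Theorem \ref{th-stable}). This is automatic for many $\rho$ (Corollary \ref{cor-bohr}), but it can fail for the Gibbs state of the harmonic oscillator, even if $\T=\tT$ (Example \ref{ex-inst}).
\item If $\T$ is standard, or if it preserves the compact operators, then $\T$ and $\tT$ are the minimal semigroups of their privileged representations (Theorem \ref{th-standard} and Corollary \ref{cor-feller}).
\item The relations (\ref{relations}) are always equivalent to detailed balance at first order in $t$. For standard semigroups they are equivalent to detailed balance itself (Theorem \ref{th-DB}, our main result).
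\end{itemize}
Example \ref{ex-boundary} shows that standardness cannot be dropped from the last statement. Beyond that class detailed balance also depends on boundary conditions, which we do not classify. For the symmetric duality, Theorem \ref{th-KMS} extends Theorem 40 of Ref.~\cite{FU07} to all standard semigroups, and Theorem \ref{th-KMS-unit} is the counterpart of Theorem \ref{th-stable}.

Section \ref{s-class} recalls the classical facts that guide us, and Section \ref{s-dual} collects the tools. The operators $G,L_k$ are constructed in Section \ref{s-gen}, and standard semigroups are studied in Section \ref{s-standard}. Sections \ref{s-DB} and \ref{s-KMS} deal with the two detailed balance conditions.

\section{Classical chains with unbounded rates}\label{s-class}

Let $p_t(j,k)$ be a Markov transition function on a countable set, continuous at $t=0$. By a theorem of Kolmogorov \cite{Ko}, the rates $q_{jk}=\lim_{t\to0}t^{-1}p_t(j,k)$ exist and are finite for $j\ne k$. The decay rate $q_j=\lim_{t\to0}t^{-1}(1-p_t(j,j))$ also exists, but may be infinite. The state $j$ is called \emph{stable} if $q_j<\infty$ and \emph{instantaneous} otherwise. A chain may have states of both kinds \cite{Ko}, or instantaneous states only (Blackwell \cite{Bl}).

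Reversibility with respect to a probability $\pi$ implies $\pi_jq_{jk}=\pi_kq_{kj}$. The converse holds for the minimal chain with the given rates. It fails in general, because the rates do not say how the chain returns from infinity.

All these facts have quantum counterparts below, with one exception: the eigenvectors of $\rho$ turn out to be either all stable or all instantaneous.

\section{The dual semigroup and its Kraus operators}\label{s-dual}

Let $\T$ be a QMS with generator $\Ll$, and let $\T_*$ be the predual semigroup on the trace class, with generator $\Ll_*$. Scalar products and sesquilinear forms are antilinear in the first variable, and we write $Q(\omega)$ for $Q(\omega,\omega)$. The symbols $O$ and $o$ refer to small times. In estimates, $c$ is a constant that may change from line to line.

If $\T_t(x)=\sum_jV_j^*xV_j$ is a Kraus decomposition, we put
\[
C_t(\omega,\omega')=\sum_j\overline{\tr(\omega V_j)}\,\tr(\omega'V_j),\qquad
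X_t[\omega]=\sum_j\overline{\tr(\omega V_j)}\,V_j
\]
for $\omega,\omega'$ of finite rank. Neither object depends on the decomposition, since
\[
C_t(\kb uv,\kb{u'}{v'})=\ip{u}{\T_t(\kb v{v'})u'},\qquad \tr(\omega'X_t[\omega])=C_t(\omega,\omega').
\]
We write $X\prec\T_t$ if $x\mapsto\T_t(x)-X^*xX$ is completely positive. This means that $|\tr(\omega X)|^2\le C_t(\omega)$ for all $\omega$, or equivalently that $X=\sum_j\bar\theta_jV_j$ with $\theta$ in the unit ball of $\ell^2$. Such operators are contractions and form a weakly closed set. Moreover, $X\prec\T_s$ and $Y\prec\T_t$ imply $XY\prec\T_{s+t}$, and $C_t(\omega)^{-1/2}X_t[\omega]\prec\T_t$ whenever $C_t(\omega)>0$. The next notion is, up to normalisation, that of Arveson \cite{Ar}.

\begin{definition}
A \emph{unit} of $\T$ is a strongly continuous semigroup $(P_t)$ on $\h$ with $P_t\prec\T_t$ for all $t$.
\end{definition}

Now let $\rho$ be a faithful normal invariant state. There is a QMS $\tT$ satisfying (\ref{dual}) if and only if each $\T_t$ commutes with the modular group $x\mapsto\rho^{is}x\rho^{-is}$. This is a statement about single maps (Ref.~\cite{AC}, Prop.~6.1; see also Ref.~\cite{KFGV}), so it needs no uniform continuity.

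For $r>0$ let $E_r$ be the projection onto $\ker(\rho-r)$. It has finite rank, and only finitely many eigenvalues exceed any given positive number. The letter $E$ denotes a finite sum of the $E_r$. Let $\D$ be the linear span of the eigenvectors of $\rho$, and $\F$ the span of the operators $\kb uv$ with $u,v\in\D$. For an operator $X$ defined at $u$ we put $\tr(\kb uv X)=\ip v{Xu}$.

An operator $X:\D\to\D$ is \emph{homogeneous of degree} $\lambda>0$ if $\rho X=\lambda X\rho$, that is, $XE_r=E_{\lambda r}X$ for all $r$. Then $X^\sharp:=\lambda^{-1/2}X^*|_\D$ has degree $1/\lambda$. Each $\omega\in\F$ is a finite sum of homogeneous elements, and with $\omega^\sharp=\rh\omega^*\rho^{-1/2}$ we have
\begin{equation}\label{sharp}
\tr(\omega^\sharp X)=\overline{\tr(\omega X^\sharp)}.
\end{equation}
The map $\T_t$ commutes with the modular group exactly when elements of $\F$ of different degrees are orthogonal for $C_t$.

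A finite or countable family $(X_k)$ of homogeneous operators is called \emph{independent} if the sequences $(\tr(\omega X_k))_k$, $\omega\in\F$, form a dense subspace of $\ell^2$.

\begin{lemma}\label{lem-forms}
Let $Q$ be a positive form on $\F$ for which different degrees are orthogonal. Then $Q(\omega)=\sum_k|\tr(\omega X_k)|^2$ for some independent family $(X_k)$. Another independent family $(X_k')$ gives the same form if and only if $X_k'=\sum_ju_{kj}X_j$, in the sense of matrix elements on $\D$, for a unitary matrix $(u_{kj})$.
\end{lemma}

\begin{proof}
The Hilbert space obtained from $(\F,Q)$ is separable, and it is the orthogonal sum of its homogeneous parts. Choose an orthonormal basis in each part. Every coordinate functional $\phi_k$ is supported on one degree, so $\ip v{X_ku}=\phi_k(\kb uv)$ defines a homogeneous operator. These operators form the required family. Two independent families give the same form exactly when $(\tr(\omega X_k))_k\mapsto(\tr(\omega X_k'))_k$ is a well-defined isometry, and by density such an isometry extends to a unitary.
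\end{proof}

Suppose that $\tT$ is a QMS, and apply the lemma to $C_t$. The resulting operators $V_j$ satisfy $\sum_j\|V_ju\|^2=\|u\|^2$ on $\D$, so they give a Kraus decomposition of $\T_t$ by bounded homogeneous operators. Since $\rho\tT_t(a)=\T_{*t}(\rho a)=\sum_jV_j\rho aV_j^*$, the $V_j^\sharp$ are Kraus operators of $\tT_t$. Hence
\begin{equation}\label{Ctilde}
\widetilde C_t(\omega)=C_t(\omega^\sharp),\qquad\omega\in\F .
\end{equation}

\section{The generator of a semigroup with Markov dual}\label{s-gen}

Throughout this section $\tT$ is a QMS. The normalisation $\tr(\rho L_k)=0$ of Ref.~\cite{FU07} may be meaningless for unbounded $L_k$. We therefore fix a unit eigenvector $e$ of $\rho$ and put
\[
p=\kb ee,\qquad f(t)=C_t(p)=\ip e{\T_t(p)e},\qquad A_t=X_t[p].
\]
The operator $A_t$ is a contraction of degree $1$. As $t\to0$ we have $f(t)\to1$ and $\|(A_t-1)E\|\to0$ for every $E$, because $C_t(p,\omega)\to\tr\omega$. For Kraus operators $V_j$ of $\T_t$ we also put
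\[
c_j=\ip e{V_je},\qquad d_t(v)^2=\sum_j\|V_jv-c_jv\|^2,
\]
so that $d_t(e)^2=1-f(t)$. We begin with some a priori estimates.

\begin{lemma}\label{lem-est}
Let $v,v'\in\D$ with $v\neq0$, let $x\in\dom\Ll$, and let $\omega\in\F$ have trace zero. There is a constant $c$ such that, for all $t>0$:
\begin{enumerate}
\item $\sum_j\|[V_j,x]v\|^2\le ct$;
\item $d_t(v')\le c\,(d_t(v)+\sqrt t\,)$;
\item $C_t(\omega)\le ct$;
\item $|C_t(p,\omega)|\le c\,\big(t+\sqrt{t(1-f(t))}\,\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_j[V_j,x]^*[V_j,x]=x^*x-x^*\T_t(x)-\T_t(x^*)x+\T_t(x^*x)$. By invariance, the expectation of this operator in the state $\rho$ is $2\re\tr(\rho x^*(x-\T_t(x)))\le ct$. Since $\kb vv\le c\rho$, we obtain (1).

We claim that for each $a\in\F$ and each $E$ there is $x\in\dom\Ll$ with $xE=aE$ and $Ex=Ea$. We may assume that $a$ has a degree $\lambda$. The pairs $(xE,Ex)$ with $x\in\dom\Ll$ of degree $\lambda$ form a finite-dimensional space. This space is closed and contains the pairs given by $x=t^{-1}\int_0^t\T_s(a)\,ds$, so it contains $(aE,Ea)$.

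By the claim, $v'=xv$ for some $x\in\dom\Ll$. Then $(V_j-c_j)v'=x(V_j-c_j)v+[V_j,x]v$, which gives (2).

A traceless matrix is a sum of commutators. By the claim we may thus assume in (3) and (4) that $\omega=[x,\kb uw]$ with $x\in\dom\Ll$ and $u,w\in\D$. Then $\tr(\omega V_j)=\ip w{[V_j,x]u}$, and (3) follows from (1). Finally $\sum_jV_j^*[V_j,x]=x-\T_t(x)$, whence
\[
C_t(p,\omega)=\sum_j\ip{c_jw}{[V_j,x]u}=\ip w{(x-\T_t(x))u}-\sum_j\ip{V_jw-c_jw}{[V_j,x]u}.
\]
The last sum is at most $c\sqrt t\,d_t(w)$ in modulus, and (2) with $v=e$ gives (4).
\end{proof}

We can now prove the quantum version of Kolmogorov's theorem. The idea is to compare one step of length $ns$ with $n$ steps of length $s$, by a second moment estimate for the number of jumps of a given kind.

\begin{theorem}\label{th-rates}
There is an independent family $(L_k)$ of homogeneous operators, of degrees $\lambda_k$, such that $\ip e{L_ke}=0$ and
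\begin{equation}\label{rates}
\lim_{t\to0}t^{-1}C_t(\omega)=\sum_k|\tr(\omega L_k)|^2\qquad\mbox{for all }\omega\in\F\mbox{ with }\tr\omega=0 .
\end{equation}
The family is unique up to a unitary matrix.
\end{theorem}

\begin{proof}
Suppose first that the limits exist. They are finite by Lemma \ref{lem-est}(3), and we can apply Lemma \ref{lem-forms} to the form $Q(\omega)=\lim t^{-1}C_t(\omega-\tr(\omega)p)$ on $\F$. This gives all the assertions, because $Q(p)=0$.

To prove that the limit exists we may take $\omega$ homogeneous and traceless. Fix $E$ with $Ee=e$ and $E\omega E=\omega$. For small $s$ let $V_j$ be Kraus operators of $\T_s$, and put
\[
\omega_s=\omega-\frac{C_s(p,\omega)}{f(s)}\,p,\qquad b_j=\tr(\omega_sV_j),\qquad
\kappa_s=C_s(\omega_s)=\sum_j|b_j|^2,\qquad B=\sum_j\bar b_jV_j .
\]
Then $C_s(\omega_s,p)=0$ and $\tr(\omega B)=\kappa_s$. By Lemma \ref{lem-est}(4),
\[
\kappa_s=C_s(\omega)-|C_s(p,\omega)|^2/f(s)=C_s(\omega)+o(s).
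\]
For each $\omega'\in\F$, the Schwarz inequality and Lemma \ref{lem-est}(3) give
\[
\tr(\omega'B)=C_s(\omega_s,\omega'-\tr(\omega')p)=O(s).
\]
The operator $B$ is homogeneous, of a degree independent of $s$. Hence $BE$ and $EB$ involve a fixed finite set of matrix elements, and
\begin{equation}\label{Bsmall}
\|BE\|+\|EB\|\le cs .
\end{equation}

For a word $\alpha=(j_1,\dots,j_m)$ let $V_\alpha=V_{j_1}\cdots V_{j_m}$ and $c_\alpha=\ip e{V_\alpha e}$, with $V_\emptyset=1$. The $V_\alpha$ with $|\alpha|=m$ are Kraus operators of $\T_{ms}$, so $\sum_{|\alpha|=m}\bar c_\alpha V_\alpha=A_{ms}$. For $1\le m\le n$ define a function $\nu_m$ on words of length $n$ by
\[
\nu_m(\alpha j\beta)=c_\alpha b_jc_\beta,\qquad|\alpha|=m-1,\quad|\beta|=n-m .
\]
Its $\ell^2$ norm satisfies $\|\nu_m\|^2\le\kappa_s$. For $m<m'$, split a word as $\alpha j\gamma j'\beta$ with $j,j'$ in the places $m,m'$. Summing first over $\alpha,j,j',\beta$, we find
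\begin{align*}
\ip{\nu_m}{\nu_{m'}}&=\sum\overline{c_\alpha b_jc_{\gamma j'\beta}}\;c_{\alpha j\gamma}b_{j'}c_\beta\\
&=\sum_\gamma\ip e{A_{(m-1)s}BV_\gamma e}\,\overline{\ip e{V_\gamma BA_{(n-m')s}e}}.
\end{align*}
Since $\sum_\gamma V_\gamma^*V_\gamma=1$ and the $A_r$ commute with $E$, this is at most $\|EB\|\,\|BE\|\le cs^2$ in modulus. Therefore $\nu=\sum_m\nu_m$ satisfies
\[
\|\nu\|^2\le n\kappa_s+c(ns)^2 .
\]
On the other hand,
\[
\sum_{|\alpha|=n}\overline{\nu(\alpha)}\,\tr(\omega V_\alpha)=\sum_{m=1}^n\tr\big(\omega A_{(m-1)s}BA_{(n-m)s}\big).
\]
Let $ns\le t$ and $\delta(t)=\sup_{r\le t}\|(A_r-1)E\|$. By (\ref{Bsmall}), each term on the right differs from $\kappa_s$ by at most $cs\,\delta(t)$. The Schwarz inequality now yields
\[
\big(n\kappa_s-c\,ns\,\delta(t)\big)_+^2\le C_{ns}(\omega)\,\big(n\kappa_s+c(ns)^2\big),
\]
with $c$ independent of $n,s,t$.

Let $\ell=\limsup_{s\to0}s^{-1}C_s(\omega)$. If $\ell=0$ there is nothing to prove. Otherwise fix $t$, take $n=\lfloor t/s\rfloor$, and let $s\to0$ along a sequence with $\kappa_s/s\to\ell$. We obtain
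\[
(\ell-c\,\delta(t))_+^2\le t^{-1}C_t(\omega)\,(\ell+ct).
\]
Since $\delta(t)\to0$, it follows that $\liminf_{t\to0}t^{-1}C_t(\omega)\ge\ell$.
\end{proof}

\begin{definition}
We call the $L_k$ of Theorem \ref{th-rates} the \emph{jump operators} of $\T$. We say that $\T$ \emph{has Hamiltonian} $H$ if $(A_t^*-A_t)/(2it)$ converges to $H$ on $\D$ as $t\to0$.
\end{definition}

A Hamiltonian is symmetric, has degree $1$, and satisfies $\ip e{He}=0$.

\begin{theorem}\label{th-dual}
The operators $\lambda_k^{-1/2}L_k^*$ are jump operators of $\tT$. If $\T$ has Hamiltonian $H$, then $\tT$ has Hamiltonian $-H$.
\end{theorem}

\begin{proof}
The first statement follows from (\ref{sharp}), (\ref{Ctilde}) and (\ref{rates}). For homogeneous Kraus operators $c_j=0$ unless $V_j$ has degree $1$. Hence $\widetilde A_t=\sum_jc_jV_j^*=A_t^*$, which gives the second.
\end{proof}

We turn to the operator $G$, which need not exist.

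\begin{definition}
A \emph{privileged representation} of $\T$ consists of an operator $G$ of degree $1$ and an independent homogeneous family $(L_k)$, with $\ip e{Ge}\in\mathbb R$ and $\ip e{L_ke}=0$, such that for all $u,v\in\D$ and $x\in\F$
\begin{equation}\label{priv}
\frac{d}{dt}\ip u{\T_t(x)v}\Big|_{t=0}=\ip{Gu}{xv}+\sum_k\ip{L_ku}{xL_kv}+\ip u{xGv}.
\end{equation}
\end{definition}

An equivalent form of (\ref{priv}) is
\begin{equation}\label{privC}
\frac d{dt}C_t(\omega)\Big|_{t=0}=2\re\big(\overline{\tr\omega}\,\tr(\omega G)\big)+\sum_k|\tr(\omega L_k)|^2,\qquad\omega\in\F .
\end{equation}
Thus the $L_k$ are the jump operators. Polarising (\ref{privC}) and taking $p$ as first argument, we find that $A_t$ has derivative $G+\ip e{Ge}$ at $0$. So $G$ is unique, and $\T$ has Hamiltonian $(G^*-G)/(2i)$. By (\ref{Ctilde}), the operators $G^*,L_k^\sharp$ form a privileged representation of $\tT$. Finally, taking $v=u$ and $x=E\uparrow1$ in (\ref{priv}) gives
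\begin{equation}\label{diss}
2\re\ip u{Gu}+\sum_k\|L_ku\|^2\le0 .
\end{equation}

\begin{theorem}\label{th-stable}
The following conditions are equivalent:
\begin{enumerate}
\item some unit vector $u\in\h$ satisfies $\liminf_{t\to0}t^{-1}\big(1-\ip u{\T_t(\kb uu)u}\big)<\infty$;
\item $\T$ has a unit;
\item $\T$ has a privileged representation.
\end{enumerate}
If they hold, the semigroup $\ee^{tG}$, defined on each eigenspace of $\rho$, is a unit.
\end{theorem}

\begin{proof}
For $(3)\Rightarrow(1)$ take $u=e$. For $(2)\Rightarrow(1)$ take $u$ in the domain of the generator of the unit $P$, and use $\ip u{\T_t(\kb uu)u}\ge|\ip u{P_tu}|^2$. Assume now (1).

\emph{Step 1: we may take $u=e$.} Let $V_j$ be homogeneous Kraus operators of $\T_t$, of degrees $\mu_j$. Write $V_ju=z_ju+w_j$ with $w_j\perp u$. Condition (1) says that $\sum_j\|w_j\|^2=O(t)$ along a sequence of times tending to $0$, to which we restrict ourselves. Choose $r$ with $v:=E_ru\ne0$. Let $\Lambda$ be the set of $\mu$ such that both $\mu r$ and $r/\mu$ are eigenvalues of $\rho$. It contains $1$, and it is finite because one of these two numbers is at least $r$.

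For $\mu_j\in\Lambda$, the vectors $(V_j-c_j)v$ lie in a fixed finite-dimensional subspace of $\D$. Their coordinates are $\ip w{(V_j-c_j)v}=\tr(\omega V_j)$, where $\omega=\kb vw-\ip wv\,p$ is traceless. By Lemma \ref{lem-est}(3), these indices contribute $O(t)$ to $d_t(v)^2$.

For $\mu_j\notin\Lambda$ we have $c_j=0$. If $\mu_jr$ is not an eigenvalue, then $V_jv=0$. If $r/\mu_j$ is not an eigenvalue, then $0=E_rV_ju=z_jv+E_rw_j$, and so
\[
\|V_jv\|=\|E_{\mu_jr}V_ju\|\le|z_j|+\|w_j\|\le(1+\|v\|^{-1})\|w_j\| .
\]
Hence $d_t(v)^2=O(t)$ along the sequence. By Lemma \ref{lem-est}(2) the same holds for $d_t(e)^2$, so that
\[
q:=\liminf_{t\to0}t^{-1}(1-f(t))<\infty .
\]

\emph{Step 2: construction of a unit.} Let $s\to0$ along a sequence realising this lower limit, and put $Y_s=f(s)^{-1/2}A_s\prec\T_s$. By Lemma \ref{lem-est}(4), for each $\omega\in\F$,
\[
\tr\big(\omega(A_s-f(s))\big)=C_s(p,\omega-\tr(\omega)p)=O(s).
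\]
Thus $(Y_s-1)/s$ is bounded on each eigenspace of $\rho$. Along a subsequence it converges on all of them to an operator $G$ of degree $1$, and $\ip e{Ge}=\lim(f(s)^{1/2}-1)/s=-q/2$. The contractions $Y_s^{\lfloor t/s\rfloor}$ then converge strongly to $P_t=\ee^{tG}$. Passing to the limit in $|\tr(\omega Y_s^n)|^2\le C_{ns}(\omega)$ shows that $P$ is a unit.

\emph{Step 3: differentiability.} The form $R_t(\omega)=C_t(\omega)-|\tr(\omega P_t)|^2$ is positive, and
\[
0\le R_t(p)=qt-(1-f(t))+o(t).
\]
By the definition of $q$ this forces $R_t(p)=o(t)$. For traceless $\omega\in\F$ we have $\tr(\omega P_t)=O(t)$, so Theorem \ref{th-rates} gives $t^{-1}R_t(\omega)\to\sum_k|\tr(\omega L_k)|^2$. By the Schwarz inequality for $R_t$, this remains true after adding a multiple of $p$ to $\omega$. We have proved (\ref{privC}).
\end{proof}

For many states the conditions of the theorem hold automatically.

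\begin{corollary}\label{cor-bohr}
Suppose that, for some $\lambda$, the set of eigenvalues $r$ of $\rho$ such that $\lambda r$ is also an eigenvalue is finite and non-empty. Then every QMS whose dual with respect to $\rho$ is a QMS has a privileged representation.
\end{corollary}

\begin{proof}
The operators of degree $\lambda$ form a finite-dimensional $\T$-invariant space, which therefore lies in $\dom\Ll$. It contains some $x=\kb uv$ with unit vectors $u,v\in\D$. The vectors $V_ju$ and $[V_j,x]v$ differ by a multiple of $u$. So Lemma \ref{lem-est}(1) gives condition (1) of Theorem \ref{th-stable}.
\end{proof}

This applies, for instance, when the eigenvalues are proportional to $\ee^{-\beta m^2}$, $m\ge1$. The conclusion fails for the harmonic oscillator, as the following quantum version of Blackwell's chain \cite{Bl} shows. Semigroups without units were first found by Powers \cite{Po}, among semigroups of endomorphisms.

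\begin{example}\label{ex-inst}\rm
Let $\h$ have orthonormal basis $(e_m)_{m\ge0}$, and let $\rho=(1-a)\sum_ma^m\kb{e_m}{e_m}$ with $0<a<1$. Splitting off the lowest $N$ binary digits of $m$ identifies $\h$ with $(\mathbb C^2)^{\otimes N}\otimes\h$, and $\rho$ with $\rho_0\otimes\dots\otimes\rho_{N-1}\otimes\rho^{(N)}$. Here
\[
\rho_n=\mathrm{diag}(1-\varepsilon_n,\varepsilon_n),\qquad\varepsilon_n=a^{2^n}/(1+a^{2^n}),
\]
and $\rho^{(N)}\to\kb{e_0}{e_0}$ in trace norm. Let $\Pi_n$ act on the $n$-th factor by $x\mapsto\tr(\rho_nx)1$, and as the identity on the others. The $\Pi_n$ commute and are self-dual in the sense of (\ref{dual}). So
\[
\T^{[N]}_t=\exp\Big(t\sum_{n<N}\varepsilon_n^{-1}(\Pi_n-\mathrm{id})\Big)
\]
is a self-dual QMS. The operators $\eta\otimes\rho^{(M)}$, $M\ge1$, are dense in the trace class, and on them $\T^{[N]}_{*t}$ does not depend on $N\ge M$. Hence $\T^{[N]}$ converges to a QMS $\T$ with $\T=\tT$. With $e=e_0$,
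\[
f(t)=\prod_{n\ge0}\big(1-\varepsilon_n(1-\ee^{-t/\varepsilon_n})\big).
\]
Every factor lies in $[0,1]$ and equals $1-t+o(t)$, so $(1-f(t))/t\to\infty$. Thus $\T$ has no privileged representation. By Theorem \ref{th-stable}, it has no unit and every pure state is instantaneous.
\end{example}

\section{Standard semigroups}\label{s-standard}

We first recall the minimal semigroup (Davies \cite{Da77}; Fagnola \cite{Fa}, Ch.~3; Ref.~\cite{SHW}). A \emph{GKSL pair} consists of the generator $G$ of a contraction semigroup $P$ on $\h$ and of operators $L_k:\dom G\to\h$ satisfying (\ref{diss}) on $\dom G$. Its \emph{minimal semigroup} is the increasing limit of the completely positive maps defined by $\T^{(0)}_t=0$ and
\begin{equation}\label{iter}
\ip u{\T_t^{(n+1)}(x)v}=\ip{P_tu}{xP_tv}+\sum_k\int_0^t\ip{L_kP_su}{\T^{(n)}_{t-s}(x)L_kP_sv}\,ds
\end{equation}
for $u,v\in\dom G$. The generator of its predual satisfies
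\begin{equation}\label{predual}
\Ll_*(\kb uv)=\kb{Gu}v+\sum_k\kb{L_ku}{L_kv}+\kb u{Gv},\qquad u,v\in\dom G .
\end{equation}
If the minimal semigroup is unital, the span $\F_G$ of these operators $\kb uv$ is a core for $\Ll_*$.

Consequently, \emph{a QMS is the minimal semigroup of a given pair if and only if (\ref{predual}) holds and $\F_G$ is a core for $\Ll_*$}. In that case $P$ is a unit. Following Refs.~\cite{Ho98,SHW}, a QMS is called \emph{standard} if it is the minimal semigroup of some GKSL pair. No relation between the pair and $\rho$ is assumed. A privileged representation defines a GKSL pair: take the closure of $G$ and extend the $L_k$ by continuity, using (\ref{diss}).

The next two lemmas hold for every QMS. The first rests on the estimate behind Arveson's covariance function of two units \cite{Ar}.

\begin{lemma}\label{lem-units}
If $G$ and $G'$ generate units $P$ and $P'$ of a QMS, then $\dom G=\dom G'$, and on this domain
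\[
\|(G'-G)u\|\le c\,\big(\|u\|+\|u\|^{1/2}\|Gu\|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $P_s=\sum_j\bar\theta_jV_j$ and $P'_s=\sum_j\bar\theta_j'V_j$ with Kraus operators $V_j$ of $\T_s$. By adding a zero Kraus operator we may assume $\|\theta\|=\|\theta'\|=1$. Put $z=\ip{\theta'}\theta$. For a fixed unit vector $v$, the sequence $\xi=(\ip v{V_\alpha v})_{|\alpha|=n}$ has norm at most $1$, and so
\[
\|\theta^{\otimes n}-\xi\|^2\le2-2\re\ip v{P_{ns}v}.
\]
The same holds for $\theta'$ and $P'$. Hence there is $\delta>0$ such that $|1-z^n|\le\|\theta^{\otimes n}-\theta'^{\otimes n}\|\le1/2$ whenever $ns\le\delta$. For $n=\lfloor\delta/s\rfloor$ we then have $\re\sum_{m<n}z^m\ge n/2$, and therefore $|1-z|\le1/n$. So, for small $s$, $|1-z|\le cs$ and $\|\theta-\theta'\|^2\le2cs$.

The vectors $w_j=V_ju-\theta_jP_su$ satisfy $\sum_j\bar\theta_jw_j=0$ and $\sum_j\|w_j\|^2=\|u\|^2-\|P_su\|^2$. Thus $P_s'u=zP_su+\sum_j(\bar\theta_j'-\bar\theta_j)w_j$, and for $u\in\dom G$
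\[
\|P'_su-P_su\|\le cs\|u\|+(2cs)^{1/2}\big(2s\|u\|\,\|Gu\|\big)^{1/2}.
\]
In particular $\|P_s'u-u\|=O(s)$, which in a Hilbert space implies $u\in\dom G'$. Dividing by $s$ gives the estimate. The opposite inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{lem-pair}
Let $G$ generate a unit $P$ of a QMS $\T$, and suppose $\F_G\subset\dom\Ll_*$. Then there are operators $L_k$ on $\dom G$ for which (\ref{predual}) holds and (\ref{diss}) is an equality. For $\omega$ in the span of the operators $\kb uv$, $u\in\dom G$, $v\in\h$, they satisfy
\begin{equation}\label{Rform}
\sum_k|\tr(\omega L_k)|^2=\lim_{t\to0}t^{-1}\big(C_t(\omega)-|\tr(\omega P_t)|^2\big).
\end{equation}
If $\T$ is standard, the hypothesis holds for every unit, and $\T$ is the minimal semigroup of $G,L_k$.
\end{lemma}

\begin{proof}
By hypothesis the limit in (\ref{Rform}) exists. It is a positive form $R$, with
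\[
R(\kb uv,\kb{u'}{v'})=\big\langle v',\big(\Ll_*(\kb{u'}u)-\kb{Gu'}u-\kb{u'}{Gu}\big)v\big\rangle .
\]
Since $\T_*$ preserves the trace, $\sum_mR(\kb u{v_m})=-2\re\ip u{Gu}$ for every orthonormal basis $(v_m)$. In particular $R(\kb uv)\le2\|u\|\,\|Gu\|\,\|v\|^2$. So the Hilbert space obtained from $R$ is separable, and the coordinates of $\kb uv$ in an orthonormal basis have the form $\ip v{L_ku}$ with $L_ku\in\h$. These $L_k$ have the stated properties. The last assertion follows because $\F_G$ is the same for all units, by Lemma \ref{lem-units}.
\end{proof}

We can now extend Theorems 24 and 26 of Ref.~\cite{FU07}.

\begin{theorem}\label{th-standard}
Let $\T$ be a standard QMS with faithful normal invariant state $\rho$. Its dual is a QMS if and only if $\T$ is the minimal semigroup of a privileged representation $G,L_k$. In this case $\tT$ is the minimal semigroup of $G^*,\lambda_k^{-1/2}L_k^*$, and $\F$ is a core for both $\Ll_*$ and $\tL_*$.
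\end{theorem}

\begin{proof}
Suppose that $\tT$ is a QMS. Since $\T$ has a unit, Theorem \ref{th-stable} gives a privileged representation, and $\ee^{tG}$ is a unit. By Lemma \ref{lem-pair}, $\T$ is the minimal semigroup of a pair $G,L_k'$. The right-hand side of (\ref{predual}) is continuous in $u,v$ for the graph norm, and $\D$ is a core for $G$. Hence $\F$ is a core for $\Ll_*$. Comparing matrix elements with (\ref{priv}) shows that (\ref{predual}) holds with the operators $L_k$ on $\F$, and then on $\F_G$ by continuity. So $\T$ is the minimal semigroup of $G,L_k$.

Conversely, let $\T$ be the minimal semigroup of a privileged representation. Since $P_t$ and $L_k$ leave $\D$ invariant, we can iterate (\ref{iter}) and get, for $\omega\in\F$,
\[
C_t(\omega)=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n}\int_{t_0+\dots+t_n=t}
\big|\tr(\omega P_{t_0}L_{k_1}P_{t_1}\cdots L_{k_n}P_{t_n})\big|^2\,dt_1\cdots dt_n .
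\]
All these products are homogeneous. So different degrees are orthogonal for $C_t$, and $\tT$ is a QMS. We have seen that $G^*,L_k^\sharp$ is a privileged representation of $\tT$, hence a GKSL pair. By (\ref{sharp}), (\ref{Ctilde}) and $(XY)^\sharp=Y^\sharp X^\sharp$, the form $\widetilde C_t$ is given by the same series with $P_t^*$ and $L_k^\sharp$. Thus $\tT$ is the minimal semigroup of this pair, and the first part of the proof applies to it.
\end{proof}

Standardness can sometimes be read directly from the semigroup. We call $\T$ \emph{Feller} if each $\T_t$ maps compact operators to compact operators. Its restriction to them is weakly continuous, hence strongly continuous. The next result follows the line of Davies \cite{Da79}, who works with an invariant pure state instead of a unit.

\begin{proposition}\label{prop-feller}
A Feller QMS with a unit is standard.
\end{proposition}

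\begin{proof}
Let $P_t=\ee^{tG}$ be a unit, let $u\in\dom G$ and put $\eta=\kb uu$. The operator $\T_{*t}(\eta)-P_t\eta P_t^*$ is positive with trace $O(t)$. So $(\T_{*t}(\eta)-\eta)/t$ is bounded in the trace class, which is the dual of the compact operators. Let $\zeta$ be a weak* cluster point as $t\to0$. The resolvent $\mathcal R=(1-\Ll)^{-1}$ preserves compactness, so $\tr(\zeta\mathcal R(a))=\tr(\eta(\mathcal R(a)-a))$ for compact $a$. This says that $\eta=\mathcal R_*(\eta-\zeta)\in\dom\Ll_*$. By polarisation and Lemma \ref{lem-pair} we obtain a GKSL pair satisfying (\ref{predual}).

Define normal positive maps $\M,\N$ on $\B$ by
\[
\M(x)=\int_0^\infty\ee^{-t}P_t^*xP_t\,dt,\qquad
\ip u{\N(x)u}=\sum_k\int_0^\infty\ee^{-t}\ip{L_kP_tu}{xL_kP_tu}\,dt .
\]
Equality in (\ref{diss}) gives $\N(1)=1-\M(1)$. By (\ref{iter}), the resolvent of the minimal semigroup is $\mathcal R^{\min}=\sum_n\N^n\M$.

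Let $a\ge0$ be compact and $x=\mathcal R(a)$. Integrating the derivative of $\ee^{-t}\ip{P_tu}{xP_tu}$ and using (\ref{predual}), we find $x=\M(a)+\N(x)$. Hence $\N^n(x)$ decreases to $y=x-\mathcal R^{\min}(a)$, and $\N(y)=y$. Since $0\le y\le x$, the operator $y$ is compact, and $yv=\|y\|v$ for some unit vector $v$. Then
\[
\|y\|=\ip v{\N(y)v}\le\|y\|\,\big(1-\ip v{\M(1)v}\big).
\]
As $\ip v{\M(1)v}>0$, we get $y=0$. By normality $\mathcal R=\mathcal R^{\min}$.
\end{proof}

\begin{corollary}\label{cor-feller}
A Feller QMS whose dual is a QMS is standard.
\end{corollary}

\begin{proof}
For small $s$, the positive compact operator $x=s^{-1}\int_0^s\T_r(p)\,dr\in\dom\Ll$ satisfies $\|x-p\|<1/2$. So it has exactly one eigenvalue $\mu>1/2$, which is simple. If $u$ is a unit eigenvector for $\mu$, then $x\le\frac12+(\mu-\frac12)\kb uu$, and
\[
\mu-ct\le\ip u{\T_t(x)u}\le\tfrac12+(\mu-\tfrac12)\ip u{\T_t(\kb uu)u}.
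\]
By Theorem \ref{th-stable}, $\T$ has a unit, and Proposition \ref{prop-feller} applies.
\end{proof}

\section{Quantum detailed balance}\label{s-DB}

For unbounded generators the identity $\Ll-\tL=2i[K,\cdot]$ has two natural readings. The second one also allows $K$ to be unbounded.

\begin{definition}
Let $\T$ be a QMS whose dual is a QMS. It satisfies \emph{detailed balance} with a bounded self-adjoint $K$ if $\dom\Ll=\dom\tL$ and $\Ll-\tL=2i[K,\cdot]$ on this domain. It satisfies \emph{weak detailed balance} with a symmetric operator $K:\D\to\h$ if, for all $u,v\in\D$ and $x\in\F$,
\begin{equation}\label{weakDB}
\lim_{t\to0}t^{-1}\ip u{(\T_t(x)-\tT_t(x))v}=2i\big(\ip{Ku}{xv}-\ip u{xKv}\big).
\end{equation}
\end{definition}

Detailed balance implies weak detailed balance. Indeed, Duhamel's formula gives $\T_{*t}(\eta)-\tT_{*t}(\eta)=-2it[K,\eta]+o(t)$ for every trace class $\eta$.

\begin{theorem}\label{th-DB}
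Let $\T$ be any QMS whose dual is a QMS, and let $L_k$ be its jump operators. Then $\T$ satisfies weak detailed balance with $K$ if and only if:
\begin{enumerate}
\item $\T$ has a Hamiltonian $H$, and $H=K+c$ on $\D$ for some $c\in\mathbb R$;
\item $\lambda_k^{-1/2}L_k^*=\sum_ju_{kj}L_j$ for some unitary matrix $(u_{kj})$.
\end{enumerate}
If $\T$ is standard, in particular if it is Feller, these conditions hold if and only if $\Ll_*-\tL_*=-2i[K,\cdot]$ on the common core $\F$. For bounded $K$ they are then equivalent to detailed balance.
\end{theorem}

\begin{proof}
Taking $x$ of rank one, we see that (\ref{weakDB}) is equivalent to
\begin{equation}\label{weakC}
\lim_{t\to0}t^{-1}(C_t-\widetilde C_t)(\omega,\omega')
=2i\big(\overline{\tr(\omega K)}\,\tr\omega'-\overline{\tr\omega}\,\tr(\omega'K)\big),\qquad\omega,\omega'\in\F .
\end{equation}
The forms on both sides are Hermitian, and $\F$ is spanned by $p$ and its traceless elements. So it is enough to consider two cases.

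For $\omega=p$, using $\widetilde A_t=A_t^*$, equation (\ref{weakC}) reads
\[
\lim_{t\to0}t^{-1}\tr\big(\omega'(A_t-A_t^*)\big)=-2i\tr\big(\omega'(K-\ip e{Ke})\big).
\]
Since $A_t$ has degree $1$, this is condition (1), in which necessarily $c=-\ip e{Ke}$.

For traceless $\omega,\omega'$ the right-hand side of (\ref{weakC}) vanishes. By Theorems \ref{th-rates} and \ref{th-dual}, the equation then says that
\[
\sum_k|\tr(\omega L_k)|^2=\sum_k|\tr(\omega L_k^\sharp)|^2
\]
for all traceless $\omega$. Neither side changes when a multiple of $p$ is added to $\omega$. By Lemma \ref{lem-forms}, this is condition (2).

If $\T$ is standard, $\F$ is a core for $\Ll_*$ and $\tL_*$ by Theorem \ref{th-standard}, and (\ref{weakDB}) says that $\Ll_*-\tL_*=-2i[K,\cdot]$ on $\F$. For bounded $K$ we take closures and then adjoints.
\end{proof}

In particular, a standard QMS with Markov dual is self-dual if and only if $H=0$ and condition (2) holds.

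\begin{remark}\rm
A uniformly continuous QMS is standard, and its operators $G,L_k$ are bounded by Lemma \ref{lem-units} and (\ref{diss}). To pass to the normalisation of Ref.~\cite{FU07}, replace $L_k$ by $L_k-z_k$ with $z_k=\tr(\rho L_k)$. Condition (2) is unaffected. When it holds, $\sum_k\bar z_kL_k$ is self-adjoint, so $H$ is unaffected too. Thus Theorem \ref{th-DB} contains Theorem 30 of Ref.~\cite{FU07}.
\end{remark}

The last example shows that, without standardness, conditions (1) and (2) do not imply detailed balance, even when a privileged representation exists.

\begin{example}\label{ex-boundary}\rm
Let $I=\{1,2,\dots\}\times\mathbb Z_3$ and $\pi(n,l)=2^{-n}/3$. Put $\nabla g(n,l)=g(n+1,l)-g(n,l)$. If $\sum2^n|\nabla g(n,l)|^2<\infty$, the limits $g(\infty,l)$ exist by the Schwarz inequality. On such functions define
\[
\mathfrak a(g,g')=\sum_{n,l}2^n\,\overline{\nabla g(n,l)}\,\nabla g'(n,l)
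+\sum_l\overline{g(\infty,l)}\,\big(g'(\infty,l)-g'(\infty,l+1)\big).
\]
This describes three reversible half-lines with a current circulating among their ends. The form $\mathfrak a$ is densely defined, accretive, sectorial and closed in $\ell^2(\pi)$. It is real, its domain is stable under $g\mapsto g^+$ for real $g$, and $\mathfrak a(g^+,g^-)\le0$. So its semigroup $p_t$ is positive (Ref.~\cite{Ou}, Theorem 2.6). Since $\mathfrak a(\cdot,1)=\mathfrak a(1,\cdot)=0$, it is Markov with invariant measure $\pi$. It differs from its adjoint $p_t^*$, because $\mathfrak a$ is not symmetric. However, the two generators are defined and agree on finitely supported functions. In particular the decay rates $q_j$ are finite, and $p_t(j,j)\ge\ee^{-q_jt}$.

On $\h=\ell^2(I)$ let $\rho=\mathrm{diag}(\pi)$, $P_t=\mathrm{diag}(\ee^{-q_jt/2})$ and
\[
\T_t(x)=P_txP_t+\sum_{j,m\in I}\big(p_t(j,m)-\delta_{jm}\ee^{-q_jt}\big)\ip{e_m}{xe_m}\,\kb{e_j}{e_j}.
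\]
These maps are completely positive. They act as $p_t$ on the diagonal and multiply the other entries by $\ee^{-(q_j+q_m)t/2}$. So $\T$ is a QMS with unit $P$, and its dual is given by the same formula with $p_t^*$. Weak detailed balance holds with $K=0$. If detailed balance held, $K$ would be a scalar by Theorem \ref{th-DB}(1), and so $\T=\tT$, which is false.
\end{example}

\section{The symmetric detailed balance condition}\label{s-KMS}

We now drop the commutation with the modular group. The \emph{symmetric dual} $\T'$ of a QMS with faithful normal invariant state $\rho$ is defined by
\[
\rh\T'_t(a)\rh=\T_{*t}(\rh a\rh),
\]
and it is always a QMS \cite{AC,GL}. \emph{Symmetric detailed balance} means that $\dom\Ll=\dom\Ll'$ and $\Ll-\Ll'=2i[K,\cdot]$ with $K$ bounded and self-adjoint. Since $\rho$ is invariant for both semigroups, $K$ then commutes with $\rho$. Evaluating on operators of rank one, we see that $\T=\T'$ implies
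\begin{equation}\label{CKMS}
C_t(\rh\eta,\rh\zeta)=C_t(\rh\zeta^*,\rh\eta^*)\qquad\mbox{for $\eta,\zeta$ of finite rank.}
\end{equation}
We call $X\in\B$ \emph{balanced} if $X\rh=\rh X^*$. Powers and weak limits of balanced operators are balanced.

\begin{theorem}\label{th-KMS}
Let $\T$ be a standard QMS, $\rho$ a faithful normal state, and $K$ a bounded self-adjoint operator commuting with $\rho$. Then $\rho$ is invariant and $\T$ satisfies symmetric detailed balance with $K$ if and only if $\T$ is the minimal semigroup of a GKSL pair with $\rh\dom G^*\subset\dom G$ such that:
\begin{enumerate}
\item $G\rh=\rh G^*-2iK\rh$ on $\dom G^*$;
\item each $L_k\rh$ is a symmetric operator on $\dom G^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Trotter's formula $\Ll-i[K,\cdot]$ generates a QMS $\T^\circ$. The conditions on $\T$ say that $\rho$ is invariant for $\T^\circ$ and that $\T^\circ$ equals its symmetric dual. By the core criterion of Section \ref{s-standard}, $\T$ is the minimal semigroup of $G,L_k$ exactly when $\T^\circ$ is that of $G+iK,L_k$. So we may assume $K=0$. Condition (1), together with the inclusion of domains, then says that every $P_t=\ee^{tG}$ is balanced, as one sees by differentiating $P_{t-s}\rh P_s^*v$ in $s$.

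Suppose that $\T=\T'$, and let $U$ be a unit with generator $G_0$. Since $U_t\rho U_t^*\le\T_{*t}(\rho)=\rho$, the formula $U'_t\rh=\rh U_t^*$ defines a strongly continuous contraction semigroup $U'$. It is also a unit, because
\[
\rh\big(\T_t(a)-U_t'^*aU_t'\big)\rh=\T_{*t}(\rh a\rh)-U_t\rh a\rh U_t^*
\]
is completely positive in $a$. By Lemma \ref{lem-units}, its generator $G_0'$ has the same domain as $G_0$, and $G_0'-G_0$ has relative bound zero. All convex combinations of $G_0$ and $G_0'$ are dissipative. So $G=(G_0+G_0')/2$ generates a contraction semigroup $P$, and by Trotter's formula (see Ref.~\cite{Pa}, Ch.~3, for both facts)
\[
P_t=\lim_n\big(U_{t/2n}U'_{t/2n}\big)^n\quad\mbox{strongly}.
\]
Hence $P$ is a unit. It is balanced, because $U_sU_s'\rh=U_s\rh U_s^*$ is self-adjoint. By Lemma \ref{lem-pair}, $\T$ is the minimal semigroup of a pair $G,L_k$ satisfying (1) and (\ref{Rform}).

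For $\eta$ in the span of the operators $\kb vw$, $v,w\in\dom G^*$, put $m(\eta)=(\tr(\rh\eta L_k))_k\in\ell^2$. By (\ref{Rform}) and (\ref{CKMS}), and since $P_t$ is balanced, $\|m(\eta^*)\|=\|m(\eta)\|$. So $m(\eta)\mapsto m(\eta^*)$ extends to an antiunitary involution $J$ of $\ell^2$. Choose an orthonormal basis of vectors fixed by $J$. Passing to this basis transforms the $L_k$ by a unitary matrix, which does not change (\ref{predual}), and turns $J$ into complex conjugation. Then $\ip v{L_k\rh w}=\overline{\ip w{L_k\rh v}}$, which is (2).

Conversely, assume (1) and (2). For $u\in\dom G$ put $B_k(s)u=\int_0^sP_{s-r}L_kP_ru\,dr$. By (\ref{diss}),
\[
s^{-1}\sum_k\|B_k(s)u\|^2\le\int_0^s\sum_k\|L_kP_ru\|^2dr\le\|u\|^2-\|P_su\|^2 .
\]
So the $B_k(s)$ extend to bounded operators, and
\[
\Psi_s(\eta)=P_s\eta P_s^*+s^{-1}\sum_kB_k(s)\eta B_k(s)^*
\]
is a contraction of the trace class. The function $r\mapsto(L_kP_ru)_k$ is continuous in $\ell^2(\h)$, again by (\ref{diss}). Thus $(s^{-1}B_k(s)u)_k\to(L_ku)_k$, and $(\Psi_s(\eta)-\eta)/s\to\Ll_*(\eta)$ on the core $\F_G$. Chernoff's product formula \cite{Pa} gives $\Psi_{t/n}^n\to\T_{*t}$ strongly.

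For $v,w\in\dom G^*$ we have
\[
\ip w{B_k(s)\rh v}=\int_0^s\ip{P_{s-r}^*w}{L_k\rh P_r^*v}\,dr .
\]
By (2) and the substitution $r\mapsto s-r$, the operator $B_k(s)$ is balanced. Hence $\Psi_s(\rh a\rh)=\rh\Psi_s^*(a)\rh$ for all $a\in\B$. This identity passes to powers and to the limit, so $\T_{*t}(\rh a\rh)=\rh\T_t(a)\rh$. Thus $\rho$ is invariant and $\T=\T'$.
\end{proof}

It remains to decide when a semigroup with $\T=\T'$ has a unit; by Example \ref{ex-inst} it may have none. Recall that in this case $S_t(\rho^{1/4}x\rho^{1/4})=\rho^{1/4}\T_t(x)\rho^{1/4}$ defines a semigroup of self-adjoint, positivity preserving contractions on the Hilbert--Schmidt operators \cite{Ci,GL}. The \emph{energy} of $x\in\B$ is
\[
\mathcal E(x)=\sup_{t>0}t^{-1}\ip\xi{(1-S_t)\xi},\qquad\xi=\rho^{1/4}x\rho^{1/4}.
\]
The operators of finite energy form a self-adjoint linear space containing $\dom\Ll$.

\begin{theorem}\label{th-KMS-unit}
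A QMS with $\T=\T'$ has a unit if and only if some non-zero compact operator has finite energy.
\end{theorem}

\begin{proof}
Let $\ip v{\rh v}=1$ and $\omega_v=\kb{\rh v}v$. Then $\mathcal E(\kb vv)=\sup_tt^{-1}(1-C_t(\omega_v))$. If $P_t=\ee^{tG}$ is a unit and $v\in\dom G^*$, this is finite, because $C_t(\omega_v)\ge|\ip{P_t^*v}{\rh v}|^2$.

Conversely, let $x\ne0$ be compact with finite energy. We may assume that $x$ is self-adjoint with largest eigenvalue $\mu>0$; let $F$ be the corresponding eigenprojection. We first split this eigenvalue, a device also used in Ref.~\cite{Das}. Since $\dom\Ll$ is weak*-dense, it contains a self-adjoint $x_1$ such that $Fx_1F$ is a projection of rank one. By first order perturbation theory, for small $\varepsilon>0$ the top of the spectrum of $x+\varepsilon x_1$ is a simple isolated eigenvalue. Subtracting a constant, we obtain a self-adjoint $y$ of finite energy whose positive part has rank one.

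The operator $\xi=\rho^{1/4}y\rho^{1/4}$ is dominated by an operator of rank one and is not negative. So $\xi_+$ has rank one, and its range lies in that of $\rho^{1/4}$. Since $\ip{\xi_+}{S_t\xi_-}\ge0$, we have $\ip{\xi_+}{(1-S_t)\xi_+}\le\ip\xi{(1-S_t)\xi}$. Hence there is $v$ with $\ip v{\rh v}=1$ and
\[
C_s(\omega_v)\ge1-cs .
\]

For small $s$ put $Y_s=C_s(\omega_v)^{-1/2}X_s[\omega_v]\prec\T_s$. This operator is balanced by (\ref{CKMS}). So the numbers $m_n=\tr(\omega_vY_s^n)$ satisfy $m_{j+k}=\ip{\rho^{1/4}Y_s^{*j}v}{\rho^{1/4}Y_s^{*k}v}$. By the Schwarz inequality, $m_1^2\le m_2$ and $m_{2n}^2\le m_{2n-2}m_{2n+2}$. Since $m_0=1$ and $m_1^2=C_s(\omega_v)$, we conclude that
\[
m_{2n}\ge m_2^n\ge(1-cs)^n .
\]
A weakly convergent sequence of balanced contractions converges strongly, because $\rh$ is compact. Hence, along a subsequence of $s=2^{-k}$, the powers $Y_s^{t/s}$ converge strongly for every dyadic $t>0$. The limits satisfy
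\[
P_{t+t'}=P_tP_{t'},\qquad P_t\prec\T_t,\qquad\tr(\omega_vP_t)\ge\ee^{-ct/2}.
\]
Any weak cluster point $Z$ of $P_t$ as $t\to0$ satisfies $|\tr(\omega Z)|\le|\tr\omega|$ for all $\omega$ of finite rank. So $Z$ is a scalar of modulus at most $1$, and $\tr(\omega_vZ)\ge1$ gives $Z=1$. Thus the contractions $P_t$ tend to $1$ weakly, hence strongly, and $P$ extends by continuity to a unit.
\end{proof}

\begin{corollary}
A Feller QMS satisfying symmetric detailed balance is standard. Hence it is the minimal semigroup of a GKSL pair as in Theorem \ref{th-KMS}.
\end{corollary}

\begin{proof}
The bounded perturbation $-i[K,\cdot]$ preserves compactness, so the semigroup $\T^\circ$ in the proof of Theorem \ref{th-KMS} is Feller. The domain of its generator therefore contains non-zero compact operators. By Theorem \ref{th-KMS-unit} and Proposition \ref{prop-feller}, $\T^\circ$ is standard, and so is $\T$.
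\end{proof}

\end{document}
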